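# A short proof of Käenmäki's geometric rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be the limit set of finitely many $C^2$ contractions that are conformal at the points of $E$. Käenmäki proved that if one point of $E$ has a weak tangent $l$-plane, then $E$ is uniformly $l$-tangential. We give a short direct proof that uses only elementary calculus and the compactness of the Grassmannian. It needs fewer hypotheses and gives an explicit quadratic rate of tangency. A brief addendum shows that $E$ lies in an $l$-dimensional $C^2$ submanifold.

## 1. Introduction

### 1.1. The theorem

Balls are open, $|A|$ is the operator norm of a linear map $A$, and $G(d,l)$ is the compact space of $l$-dimensional linear subspaces of $\mathbb R^d$, where $0<l<d$. A *similarity* is a positive multiple of an orthogonal map.

Let $E$ be a nonempty compact subset of an open set $\Omega\subset\mathbb R^d$, and let $\varphi_i\colon\Omega\to\mathbb R^d$, $i\in I$, be finitely many $C^2$ maps. For a word $w=i_1\dots i_n$, write $|w|=n$ and $\varphi_w=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}$. Let $t>0$, and let $m$ be a Borel probability measure on $E$. We assume throughout:

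- **(A)** $E=\bigcup_i\varphi_i(E)$, and $\max_{|w|=n}\operatorname{diam}\varphi_w(E)\to0$ as $n\to\infty$.
- **(B)** There are constants $0<\alpha\le\beta<1$ with $\alpha\le|\varphi_i'|\le\beta$ on $\Omega$ for all $i$.
- **(C)** $\varphi_i'(x)$ is a similarity for all $x\in E$ and all $i$.
- **(D)** $m(\varphi_w(E))\ge\int_E|\varphi_w'|^t\,dm$ for all words $w$.

This includes the setting of Käenmäki [7], whose arXiv numbering we follow. There (A) follows from the definition of the limit set, (B) is part of (F1), and (C) is (F2). The exponent is $t=\dim_{\rm H}E$, and $m$ is the conformal measure, which by definition satisfies (D) with equality.

For $V\in G(d,l)$, put $V_a(s)=\{z:\operatorname{dist}(z-a,V)<s\}$. The plane $V$ is a *weak $(t,l)$-tangent plane* for $E$ at $a\in E$ if
$$
\liminf_{r\downarrow0}\frac{m\big(B(a,r)\setminus V_a(\delta r)\big)}{r^t}=0\qquad\text{for every }0<\delta<1 .
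$$
The set $E$ is *uniformly $l$-tangential* if for every $0<\delta<1$ there is $r>0$ such that each $x\in E$ has a plane $V\in G(d,l)$ with
$$
\operatorname{dist}(y-x,V)<\delta^{1/2}|y-x|\qquad\text{for all }y\in E\text{ with }0<|y-x|<r .
$$

The first assertion below is the main theorem of [7] (Theorem 3.2 there).

**Theorem 1.** *If some point of $E$ has a weak $(t,l)$-tangent plane, then $E$ is uniformly $l$-tangential. More precisely, there are $S,\rho>0$ such that every $x\in E$ has a plane $T_x\in G(d,l)$ with*
$$
\operatorname{dist}(y-x,T_x)\le S|y-x|^2\qquad\text{for all }y\in E\cap B(x,\rho). \tag{1}
$$

The first assertion follows from (1) by taking $r=\min\{\rho,\delta^{1/2}/S\}$.

### 1.2. Previous work

Mattila [8] proved that a self-similar set of dimension $t$ satisfying the open set condition either lies in an affine $l$-plane or meets every $l$-dimensional $C^1$ submanifold in an $\mathcal H^t$-null set. For maps conformal on an open set, rigidity theorems of this kind are due to Käenmäki [6] and to Mayer and Urbański [10]. Das, Simmons and Urbański [3] treated infinite dimensions, and Huang, Li and Velani [5, Proposition 3.1] removed separation conditions.

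The proof in [6] is short. It passes to a limit of rescaled maps $\varphi_w$, quoting bounded distortion and the theorem that such a limit of conformal maps is conformal. It assumes conformality on an open set and a tangent at all small scales, so it does not cover Theorem 1.

The only proof I know for maps that are conformal just on $E$ is the original one in [7]. It consists of:

1. Falconer's distortion theorem for non-conformal maps and its corollary [4], both quoted;
2. a lemma on images of balls, which uses the inverse maps [7, Lemma 2.3];
3. a lemma on images of cones [7, Lemma 3.1];
4. a lower bound for the measure of balls;
5. an argument by contradiction, which transports a ball outside a cone to the tangent point and compares cones with several axes and apertures.

### 1.3. What is new

Section 2 proves Theorem 1 in full, quoting no distortion estimate and no lemma of [7]. The idea is to measure distances to planes instead of angles. The weak tangent gives copies $\varphi_w(E)$ that are arbitrarily flat relative to their size. We magnify such a copy by the *linear* map $\varphi_w'(x)^{-1}$. The result is still flat, and up to translation it agrees with $E$ near $x$, with a quadratic error that is independent of $w$. The triangle inequality then gives (1).

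This removes the cones, the inverse maps and the contradiction argument. Falconer's theorem is replaced by a few lines, because we only need base points in $E$, where conjugation by the derivative preserves norms. A single stopping argument supplies both the flat copies and the lower bound for $m$.

The proof also gives more than [7] states:

- The quadratic estimate (1) holds, with an explicit $S$.
- The bunching condition $\overline s^{\,2}\le\underline s$ in (F1) is not needed. Neither are the open set condition and the boundary condition, which serve in [7] to supply the measure $m$ appearing in the statement.
- The set $E$ lies in a $C^2$ submanifold, rather than a $C^1$ one. This is shown in Section 3, which is not needed for Theorem 1.

Several ingredients are old. Magnifying cylinders at a tangent point is the idea of [6]. The normalised maps $F_{w,x}$ below are those that define Sullivan's limit geometries [11]. For planar Cantor sets whose defining maps are conformal only on the set, their convergence is proved by Araújo and Moreira [1]; see also [2]. Lemma 2 is a version of the classical geometric-series proof of bounded distortion. The contribution here is the short route from these ideas to the theorem.

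## 2. Proof of Theorem 1

Since $E$ is compact, there are $L>0$ and $0<\rho\le\frac12$ such that, for every $x\in E$, the ball $B(x,\rho)$ lies in $\Omega$ and every $\varphi_i'$ is $L$-Lipschitz on it. Put
$$
S=\frac{L}{\alpha(1-\beta)},
$$
and decrease $\rho$ so that $S\rho\le\frac14$.

Let $x\in E$. By (B) and induction, $\varphi_w$ is defined and $\beta^{|w|}$-Lipschitz on $B(x,\rho)$, and maps this ball into $B(\varphi_w(x),\rho)$. By (C) and the chain rule, $\varphi_w'(x)$ is a similarity. Define
$$
F_{w,x}(y)=\varphi_w'(x)^{-1}\big(\varphi_w(y)-\varphi_w(x)\big).
$$

**Lemma 2.** *For all words $w$, all $x\in E$ and all $y\in B(x,\rho)$,*
$$
|F_{w,x}'(y)-\mathrm{Id}|\le\tfrac12
\qquad\text{and}\qquad
|F_{w,x}(y)-(y-x)|\le S|y-x|^2 .
$$

*Proof.* Write $\varphi_w=f_n\circ\dots\circ f_1$, where each $f_k$ is one of the $\varphi_i$. Put $g_k=f_k\circ\dots\circ f_1$, $g_0=\mathrm{id}$ and $A_k=g_k'(x)$. By the chain rule,
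$$
F_{w,x}'=R_n\cdots R_1,\qquad\text{where}\quad R_k(y)=A_k^{-1}\,f_k'(g_{k-1}(y))\,A_{k-1}. \tag{2}
$$
We have $R_k(x)=\mathrm{Id}$. The $A_k$ are similarities, so $|A_k^{-1}||A_{k-1}|\le1/\alpha$. Hence $R_k$ is Lipschitz on $B(x,\rho)$ with constant $\ell_k=L\beta^{k-1}/\alpha$, and $\sum_k\ell_k\le S$. Expanding the product and using $e^s-1\le2s$ for $0\le s\le1$, we get
$$
|F_{w,x}'(y)-\mathrm{Id}|\le\prod_k\big(1+\ell_k|y-x|\big)-1\le e^{S|y-x|}-1\le2S|y-x|\le\tfrac12 .
$$
Integrating the bound $2S|y-x|$ along the segment from $x$ to $y$ gives the second inequality. ∎

**Lemma 3.** *There is $c>0$ such that, for all $z\in E$ and $0<r<1$, some word $w$ satisfies*
$$
\varphi_w(E)\subset B(z,r)\qquad\text{and}\qquad|\varphi_w'|\ge cr\ \text{ on }E .
$$
*In particular, $m(B(z,r))\ge(cr)^t$ by* (D).

*Proof.* Fix $N$ such that $\operatorname{diam}\varphi_v(E)<\rho$ whenever $|v|=N$. By (A) we can take successive preimages of $z$ in $E$, writing $z=\varphi_u(x)$ with $x\in E$ for longer and longer words $u$. The number $|\varphi_u'(x)|$ starts at $1$ and is multiplied at each step by a factor in $[\alpha,\beta]$. We can therefore stop when $\alpha r\le|\varphi_u'(x)|\le r$.

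Since $\varphi_u'=\varphi_u'(x)F_{u,x}'$, Lemma 2 gives
$$
\tfrac12\alpha r\le|\varphi_u'|\le\tfrac32r\qquad\text{on }B(x,\rho).
$$
As $\rho\le\frac12$, it follows that $\varphi_u(B(x,\rho))\subset B(z,r)$. Choose $v$ of length $N$ with $x\in\varphi_v(E)$. Then $\varphi_v(E)\subset B(x,\rho)$, so $w=uv$ works with $c=\frac12\alpha^{N+1}$. ∎

*Proof of Theorem 1.* Let $V$ be a weak $(t,l)$-tangent plane at $a$, and let $0<\varepsilon<\frac12$. Choose $0<r<1$ with
$$
m\big(B(a,r)\setminus V_a(\varepsilon r)\big)<(c\varepsilon r)^t .
$$
By Lemma 3, the set on the left contains no ball $B(z,\varepsilon r)$ with $z\in E$. Hence
$$
E\cap B(a,r/2)\subset V_a(2\varepsilon r).
$$
Lemma 3 also gives a word $w=w(\varepsilon)$ with $\varphi_w(E)\subset E\cap B(a,r/2)$ and $|\varphi_w'|\ge cr/2$ on $E$. Thus, for all $x,y\in E$,
$$
\operatorname{dist}\big(\varphi_w(y)-\varphi_w(x),V\big)\le4\varepsilon r .
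$$
Fix $x\in E$ and apply the similarity $\varphi_w'(x)^{-1}$. With $W_\varepsilon=\varphi_w'(x)^{-1}V$, we obtain
$$
\operatorname{dist}\big(F_{w,x}(y),W_\varepsilon\big)\le8\varepsilon/c\qquad\text{for all }y\in E. \tag{3}
$$
By Lemma 2 and the triangle inequality,
$$
\operatorname{dist}(y-x,W_\varepsilon)\le S|y-x|^2+8\varepsilon/c\qquad\text{for all }y\in E\cap B(x,\rho).
$$
Since $G(d,l)$ is compact, $W_\varepsilon$ converges to some plane $T_x$ along a sequence $\varepsilon_j\to0$. Passing to the limit gives (1). ∎

## 3. Addendum: the submanifold

In [7], the main theorem is combined with Whitney's extension theorem to place $E$ in a $C^1$ submanifold. We get a $C^2$ submanifold directly by passing to the limit in (3). Submanifolds are embedded, and need not be closed or connected.

**Theorem 4.** *If some point of $E$ has a weak $(t,l)$-tangent plane, then $E$ is contained in an $l$-dimensional $C^2$ submanifold of $\mathbb R^d$.*

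*Proof.* Fix $x\in E$ and put $B=B(x,\rho)$. Consider the Banach algebra of matrix-valued $C^1$ functions $R$ on $B$ for which $\|R\|=\sup|R|+\operatorname{Lip}(R)$ is finite. The factors in (2) satisfy $\|R_k-\mathrm{Id}\|\le2\ell_k$. So for $p\le n$,
$$
\|R_n\cdots R_1-R_p\cdots R_1\|\le\big(e^{2S\beta^p}-1\big)e^{2S}.
$$
The right side tends to $0$ as $p\to\infty$. For each $p$ there are only finitely many products $R_p\cdots R_1$, since such a product depends only on $f_1,\dots,f_p$. Hence the set of all derivatives $F_{w,x}'$ is totally bounded in this algebra.

Take $\varepsilon_j$ as in the proof of Theorem 1. Since $F_{w,x}(x)=0$, a subsequence of $F_{w(\varepsilon_j),x}$ converges in $C^2(B)$ to a map $F$. By Lemma 2, $F'$ is invertible on $B$. By (3), $F(E\cap B)\subset T_x$.

By (A), there is a word $v$ with $\varphi_v(E)\subset B$. The map $H=F\circ\varphi_v$ is a $C^2$ local diffeomorphism on an open set $U\supset E$, and $H(E)\subset T_x$. Therefore $\{y\in U:H(y)\in T_x\}$ is an $l$-dimensional $C^2$ submanifold containing $E$. ∎

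This gives the dichotomy of [7, Corollary 3.5], with $C^2$ in the second alternative.

**Corollary 5.** *Either $\mathcal H^t(E\cap M)=0$ for every $l$-dimensional $C^1$ submanifold $M$, or $E$ is contained in an $l$-dimensional $C^2$ submanifold.*

*Proof.* We argue as in [6, Lemma 2.2]. The standard density theorem [9, Theorem 6.9] implies that if $\nu$ is a finite Borel measure and $\nu(M)=0$, then $\nu(B(a,r))=o(r^t)$ for $\mathcal H^t$-almost every $a\in M$. Apply this to $\nu=m|_{E\setminus M}$. If $\mathcal H^t(E\cap M)>0$, there is such a point $a$ in $E\cap M$.

Let $V$ be the tangent space of $M$ at $a$. For each $\delta>0$ and all small $r$, we have $M\cap B(a,r)\subset V_a(\delta r)$, and so
$$
m\big(B(a,r)\setminus V_a(\delta r)\big)\le\nu(B(a,r))=o(r^t).
$$
Thus $V$ is a weak $(t,l)$-tangent plane at $a$, and Theorem 4 applies. ∎

**Remark 6.** Theorem 4 also repairs a step in the applications in [7]. Proposition 3.3 there asserts that every closed uniformly $l$-tangential set lies in an $l$-dimensional $C^1$ submanifold. This fails for $l=2$ and $d=3$.

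Let $v_n=e_2$ for even $n$ and $v_n=e_3$ for odd $n$. Put
$$
p_n=2^{-n}e_1,\qquad q_n=p_n+4^{-n}v_n,\qquad K=\{0\}\cup\{p_n,q_n:n\ge1\}.
$$
Let $T_x=\operatorname{span}(e_1,v_n)$ for $x\in\{p_n,q_n\}$, and let $T_0=\operatorname{span}(e_1,e_2)$. If $x,y\in K$ and $y-x\notin T_x$, then $y=q_k$ for some $k$ and $x\notin\{p_k,q_k\}$. In that case $|y-x|\ge2^{-k-1}$, so
$$
\operatorname{dist}(y-x,T_x)\le4^{-k}\le4|y-x|^2 .
$$
Hence the compact set $K$ is uniformly $2$-tangential. But $e_1$, $e_2$ and $e_3$ are all directions of chords of $K$ whose endpoints tend to $0$. The tangent plane at $0$ of a $C^1$ surface containing $K$ would have to contain all three, which is impossible.

The main theorem of [7] is unaffected. Both corollaries there begin by producing a weak tangent plane, so Theorem 4 can replace Proposition 3.3 in their proofs.
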